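# Exact Critical Exponents with Many Equivalent Absorbing States, and the Reactive Phase of the Interacting Monomer–Dimer Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that equivalent absorbing states can produce a continuous transition outside the directed percolation class without conservation of mass modulo 2. The model is a chain of $n$ equivalent species in which a third species nucleates at domain walls at rate $b$. For all sufficiently large $n$ the chain is reactive for every $b>0$. Matching upper and lower bounds give the exact exponents $\beta=1$, $\nu_\perp=1$ and $\nu_\parallel=2$ at $b=0$. We also prove that the interacting monomer–dimer model of Kim and Park has a reactive phase.

---

The monomer–dimer model of Ziff, Gulari and Barshad [1] is the standard example of a catalytic surface that passes from a reactive state to a poisoned one. Continuous transitions into a single absorbing state are generally expected to belong to the directed percolation (DP) class [2]. In one dimension this class has $\beta\simeq0.276$, $\nu_\perp\simeq1.097$ and $\nu_\parallel\simeq1.734$ [3].

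Kim and Park [4] asked whether several equivalent absorbing states can lead out of this class when no mass conservation law is present. They simulated an interacting monomer–dimer (IMD) model with two such states and found the non-DP values $\beta=0.78(3)$, $\nu_\perp=1.73(3)$ and $\nu_\parallel=2.88(5)$. The number of kinks in that model was later seen to be conserved modulo 2 [5]. The estimates for its class have since been much refined, to $\beta=1.020(5)$ for example, but they remain numerical [6].

With three or more absorbing states the parity law can be removed. Hinrichsen [7] found numerically that his generalized contact process is then always active. From density-matrix renormalization calculations, Hooyberghs, Carlon and Vanderzande [8] placed its critical point at the edge of the parameter range, where the dynamics becomes that of a zero-temperature Potts chain. They conjectured $\beta=\nu_\perp=1$ and $\nu_\parallel=2$, the values predicted by field theory for multispecies branching annihilating walks [9].

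Rigorous results are fewer. With infinitely many species, domain walls branch and coalesce but never annihilate, and that limit is exactly solvable [10]. For finitely many species with nucleation at the walls, scaling limits are known, as is ergodicity under certain conditions when bulk noise is added [11]. Reactive states have been established for some other catalytic models [12]. We know of no proof of a reactive phase in the IMD model, or of the exponents above for finitely many species.

In this letter we prove that the IMD model has a reactive phase. We then answer the question of Ref. [4] by determining the exponents of a chain with finitely many equivalent absorbing states and no parity law. Throughout, $c$ and $C$ are positive constants, independent of all model parameters, whose values may change from line to line.

In the IMD model each site of $\mathbb Z$ is vacant ($0$), holds a monomer ($A$), or holds one atom ($B$) of a dissociated dimer. The words $AA$, $AB$ and $BA$ never occur. Each site has a monomer clock of rate $p$, and each bond has a dimer clock of rate $1-p$.

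- When the monomer clock of a vacant site rings, it removes one neighboring $B$, chosen at random if there are two. If no neighbor is $B$, an $A$ adsorbs unless a neighbor is $A$.
- When the dimer clock of a vacant pair rings, nothing happens if a site next to the pair holds $B$. Otherwise two $B$'s land, and each one that is next to an $A$ desorbs together with it.

These are the rules of Ref. [4] at infinite repulsion, as spelled out in Ref. [5]. A *kink* is a bond with no $A$ at either end. The only states without kinks are the two absorbing states $\cdots A0A0\cdots$.

**Theorem 1.** *There is $p_0>0$ such that the following hold for $0<p<p_0$. From any configuration with a kink, kinks persist forever with probability at least $c$. From the empty lattice, for all $t\ge t_0(p)$ and all $m$, the probability that $[1,m]$ contains no $B$ at time $t$ is at most $Ce^{-cm}$.*

Every limit point of the time-averaged law is therefore a translation-invariant steady state. It gives no weight to the absorbing states, and its dimer concentration is at least $c$.

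In the second model each site holds a species $\sigma(x)\in\{1,\dots,n\}$, with $n\ge3$. A kink is now a bond joining different species. For each ordered pair $(x,y)$ of neighbors with $\sigma(x)\ne\sigma(y)$:

- at rate $1$, the site $x$ copies $\sigma(y)$;
- at rate $b\in[0,1]$, the site $x$ takes a species chosen uniformly from the other $n-2$.

This is a zero-temperature Potts chain with boundary nucleation, of the type considered in Ref. [11]. Its absorbing states are the $n$ constant configurations, and they are equivalent. The move $iij\to ikj$ adds one kink, so the kink number is not conserved modulo any integer greater than one. Kinks also annihilate, through $iji\to iii$.

Start from independent uniform species, and define the kink density and the steady-state correlation function by

$$\rho(t)=P\big(\sigma_t(0)\ne\sigma_t(1)\big),\qquad g(r)=\lim_{t\to\infty}\frac{nP(\sigma_t(0)=\sigma_t(r))-1}{n-1}.$$

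The exponents are defined by $\rho(\infty)\sim b^\beta$, $\xi\sim b^{-\nu_\perp}$ and $\tau\sim b^{-\nu_\parallel}$. Here $\xi$ is the decay length of $g$, and $\tau$ is the relaxation time of $\rho$.

**Theorem 2.** *There is $n_0$ such that for all $n\ge n_0$, all $b\in[0,1]$ and all $t\ge0$,*

$$c\big[b+(1+t)^{-1/2}\big]\le\rho(t)\le C\big[b+(1+t)^{-1/2}\big].\tag{1}$$

*If $b>0$, then for all $r\ge1$ and $t\ge b^{-2}$,*

$$(1+b)^{-r}\le g(r)\le Ce^{-cbr},\tag{2}$$

$$c\,b\,e^{-Cb^2t}\le\rho(t)-\rho(\infty)\le C\,b\,e^{-cb^2t}.\tag{3}$$

Both proofs use the block construction of Bramson and Durrett [13]. Divide $\mathbb Z$ into blocks $I_j=[j\ell,(j+1)\ell)$ and fix a duration $\Delta$. Call a block *occupied* when its contents have some prescribed property. We shall verify the following hypothesis.

**(H)** Whenever $I_0$ is occupied at time $0$, there is an event of probability at least $1-\theta$ on which $I_{-1}$ and $I_1$ are occupied at time $\Delta$. The event may depend on the initial configuration, but otherwise only on the clocks in $[-9\ell,9\ell]\times[0,\Delta]$.

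Given the past, the translates of these events have a fixed range of dependence. A family of such events with probabilities close enough to one dominates an independent family of any prescribed density less than one [14]. We apply this row by row, using auxiliary randomness.

If $\theta$ is at most an absolute constant $\theta_0$, the blocks occupied at time $k\Delta$ then include the wet sites in row $k$ of an independent oriented site percolation with density close to one. In this percolation an open wet site $(j,k)$ wets $(j\pm1,k+1)$. The coupling does not anticipate future clocks, so it can be started at any stopping time. We use two standard facts about this percolation [15].

**(P1)** From one site it survives with probability at least $c$. From $m$ sites of equal parity it dies out with probability at most $Ce^{-cm}$.

**(P2)** From one site, the probability that it reaches row $k$ and later dies out is at most $Ce^{-ck}$.

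Reversing paths in (P1) gives a third fact. If all of row $0$ is wet, then $m$ given sites of a later row are all dry with probability at most $Ce^{-cm}$.

We begin with Theorem 1. Take $\ell=6$ and any $\Delta\in[K/p,2K/p]$, and call a block occupied if it contains a kink. Let $\Lambda=[-12,17]$, and watch the 32 monomer clocks and 31 dimer clocks in $[-13,18]$. The watched monomer rings cut $[0,\Delta]$ into *periods*. A *sweep* is a time interval in which every watched dimer clock rings. Let $G$ be the event that the following three conditions hold.

1. Every period contains 61 disjoint sweeps.
2. There is a run of consecutive monomer rings at the sites $R-1$ and $R-2$, for $R=0,1,\dots,11$ in turn. After each of the two rings for $R$, the next watched clock to ring is the dimer clock of $(R-2,R-1)$.
3. The mirror image of this run under $x\mapsto5-x$ also occurs.

The number of monomer rings is Poisson with mean between $32K$ and $64K$. For fixed $K$ the periods have lengths of order $1/p$, so the first condition has probability tending to one as $p\to0$. In this limit the site of each monomer ring and the bond of the next dimer ring are independent and uniform. Any prescribed finite run then occurs with probability tending to one as $K\to\infty$. We can thus choose $K$, and then $p_0$, so that $P(G)\ge1-\theta_0$.

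Assume that $G$ holds. Within a period, a site of $\Lambda$ can change only in the order $A\to0\to B$, so there are at most 60 changes in $\Lambda$. Each period therefore contains a sweep with no change in $\Lambda$. Choose one such sweep, and call its end the *jam time* of the period. At a jam time, $\Lambda$ contains no word $y00z$ with $y,z\ne B$, since a dimer would have landed there.

We first show that a word $A0A$ in $[-11,16]$ present at one jam time was present at the previous one. If it was not, then the single monomer ring in between deposited one of its $A$'s. Say this $A$ is at $x$, with the other at $x+2$. Just before that ring, none of $x-1$, $x$, $x+1$ held $B$. The same was therefore true at the earlier jam time, when $x+2$ already held $A$. Since the word $y00A$ with $y\ne B$ is excluded, $x$ held $A$ at that time, which is a contradiction. No $A$ appears in the first period, so each such word was also present at time $0$.

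Now let $I_0$ contain a kink at time $0$, and suppose that $I_1$ contains $A0A$ at the last jam time. This word is then present at every jam time. Consider the left end of the maximal string $A0A\cdots0A$ containing it. By the previous paragraph, this end lies to the right of the initial kink and never moves left from one jam time to the next.

Suppose the end is at $R$ at the jam time preceding the two rings prescribed for $R$. Since $\Lambda$ is jammed, the word ending at $R$ is $B0A$ or $B00A$. No dimer can land in either word, so it persists until the next monomer ring, unless the $A$ is removed from the right.

The ring at $R-1$ turns $B0A$ into $00A$ and leaves $B00A$ unchanged. If $R-3$ does not hold $B$, the prescribed dimer ring now removes the $A$. Otherwise $B00A$ persists until the ring at $R-2$, which turns it into $000A$, and the next dimer ring removes the $A$. Neither monomer ring can put an $A$ back at $R$. In every case the end lies beyond $R$ at the jam time following the two rings.

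By induction the end eventually lies beyond $11$, which is impossible for a string containing a word in $I_1$. Hence $I_1$ contains no $A0A$ at the last jam time. A jammed block of six sites without $B$ alternates on its four middle sites, and so contains $A0A$. Therefore $I_1$ contains a $B$, which stays until time $\Delta$. The same holds for $I_{-1}$ by symmetry.

A block containing $B$ contains a kink, so (H) holds, and every wet block after row $0$ contains a $B$. Property (P1) gives the first claim of Theorem 1. Every $t\ge K/p$ is a multiple of some admissible $\Delta$, so the reversed form of (P1) gives the second. ∎

We turn to Theorem 2. Give each ordered pair $(x,y)$ of neighbors a copy clock of rate $1$ and a nucleation clock of rate $b$, whose rings update $x$ from $y$. A *droplet* of size $r$ is an interval of $r$ sites of species 2 in a background of species 1. Let $T_r$ be the first time at which the resulting configuration is all 1. The first step is an exact self-duality, which extends the linear duality of two-state systems [16].

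**Lemma 1.** *For every $n\ge3$,*

$$P\big(\sigma_t(0)=\sigma_t(r)\big)=\frac1n+\Big(1-\frac1n\Big)P(T_r\le t).\tag{4}$$

*Proof.* Almost surely there are bonds on both sides of $[0,r]$ with no rings before time $t$, so only finitely many rings matter. Fix their times and types.

First let $n$ be prime, and regard the species as elements of $\mathbb F_n$. Every update has the form

$$\sigma(x)\to(1-a)\sigma(x)+a\sigma(y),$$

where $a=1$ for a copy and $a$ is uniform on $\mathbb F_n\setminus\{0,1\}$ for a nucleation. Write

$$\sigma_t(r)-\sigma_t(0)=\sum_x\big[\zeta(x-\tfrac12)-\zeta(x+\tfrac12)\big]\sigma_t(x),$$

where $\zeta$ equals $1$ on the half-integers in $(0,r)$ and $0$ elsewhere. Now undo the rings in reverse order. Substitution shows that undoing an update of $x$ from $x\pm1$ amounts to

$$\zeta(x\pm\tfrac12)\to(1-a)\zeta(x\pm\tfrac12)+a\zeta(x\mp\tfrac12).$$

So $\zeta$ follows the same dynamics, started from a droplet of size $r$. If $\zeta$ has vanished when time $0$ is reached, the sum is zero. Otherwise the sum is a nonzero linear form in the independent uniform variables $\sigma_0(x)$, and is itself uniform. This proves (4), conditionally on the rings, for prime $n$.

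For general $n$, both events in (4) depend only on the partition of finitely many sites into classes of equal species. Suppose $k$ classes are present. A nucleation at a kink moves $x$ to each of the $k-2$ other classes with probability $1/(n-2)$, and to a new class with probability $(n-k)/(n-2)$. Under the uniform initial law, a given partition of $m$ sites into $k$ classes has probability $n(n-1)\cdots(n-k+1)/n^m$. These formulas hold for all $n\ge3$, because they give zero weight to partitions with more than $n$ classes.

Both conditional probabilities are therefore rational functions of $n$. The identity holds at all odd primes, so it holds for every $n\ge3$. Averaging over the rings gives (4). ∎

In particular,

$$\rho(t)=(1-1/n)\,P(T_1>t),\qquad g(r)=P(T_r<\infty).\tag{5}$$

It remains to study the set $S_t=\{x:\sigma_t(x)\ne1\}$. Declare each nucleation ring *dangerous*, independently, with probability $\varepsilon=1/(n-2)$. At a kink, let a dangerous ring select the smallest admissible species, and let any other ring select uniformly among the rest. Species 1 is then nucleated only by dangerous rings at kinks. We compare $S$ with three simpler processes driven by the same clocks.

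The *outer set* $U$ is the biased voter model [17]. At a copy ring, $x$ takes the membership of $y$. At a nucleation ring, $x$ joins $U$ if $y\in U$. The set $S$ obeys the same rules, except that a dangerous ring at a kink may remove $x$. Hence $S_t\subset U_t$ when the two start together. The process $U$ is additive: $U^F=\bigcup_{z\in F}U^z$, where the superscript denotes the initial set. An interval remains an interval, and each of its ends moves outward at rate $1+b$ and inward at rate $1$. For finite $U$, each boundary bond adds a site at rate $1+b$ and removes one at rate $1$, so $(1+b)^{-|U_t|}$ is a martingale.

The *inner interval* $J$ starts from one site of $S$. A neighboring site joins $J$ at a copy ring from $J$. An end of $J$ leaves at any ring from outside. All sites of $J$ keep the original species, so $J_t\subset S_t$. The length of $J$ increases at rate $2$ and decreases at rate $2(1+b)$.

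The *backward interval* $V$ is a lattice version of the wedge of the Brownian net [18]. It starts from the two ends of a bond at time $s$ and runs backward in time. At any ring that updates an end of $V$ from outside, the outside neighbor joins $V$. At a copy ring that updates an end from inside, that end leaves. We say that $V$ *closes* when only one site remains. Induction over the rings shows that if $\sigma$ is constant on $V$ at an earlier time, then the bond is not a kink at time $s$. In particular, closure excludes a kink. The number of bonds in $V$ has the same law as the length of $U^0$.

All three lengths are random walks. Let $W$ start at $1$, step up at rate $\alpha$ and down at rate $\gamma$, and stop at $0$. Let $X$ be the unstopped walk started at $0$. The ballot theorem gives

$$P(W_t=k)=\frac{k\,P(X_t=k)}{\alpha t},\qquad k\ge1.$$

For $\alpha=2(1+b)$ and $\gamma=2$, we have $EX_t^+\le2bt+\sqrt{6t}$. Therefore

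$$Q(t):=P(U^0_t\ne\emptyset)\le C\big[b+(1+t)^{-1/2}\big].\tag{6}$$

For a lower bound, note that $P(X_t=k)$ equals $(\alpha/\gamma)^{k/2}e^{-(\sqrt\alpha-\sqrt\gamma)^2t}$ times the same probability for the symmetric walk with rates $\sqrt{\alpha\gamma}$. Suppose $\alpha,\gamma\in[1,8]$ and $|\alpha-\gamma|\le7b$. Summing over $\sqrt t\le k\le2\sqrt t$ gives

$$P(W_t>0)\ge c\,(1+t)^{-1/2}e^{-Cb^2t}\tag{7}$$

for $t\ge1$, and the bound is trivial for $t<1$.

When $b=0$, Eqs. (5)–(7) already prove (1). From now on $b>0$.

Call a bond *sealed* at time $s$ if its backward interval closes within time $\min(s,b^{-2})$, before either end has moved outward by more than $2/b$. A sealed bond is not a kink, whatever the initial configuration.

Stop $V$ at closure or after time $b^{-2}$. The outward displacement of each end is a drift of at most $1/b$ plus a martingale. By (6), the variance of this martingale is at most $3\int_0^{b^{-2}}Q\le C/b$. Kolmogorov's inequality bounds the probability of a displacement exceeding $2/b$ by $Cb$. Hence

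$$P(\text{a given bond is not sealed at time }s)\le C\big(b+s^{-1/2}\big).\tag{8}$$

This estimate makes the next lemma uniform in $b$. A lineage meets about $\varepsilon/b$ dangerous rings in a time of order $b^{-2}$, but only a fraction of order $b$ of them can occur at kinks.

**Lemma 2.** *Let $\ell=\lceil L/b\rceil$ and $\Delta=4\ell/b$. Call a block occupied if at least half of its sites lie in $S$. There are absolute constants $L$ and $n_0$ such that (H) holds with $\theta=\theta_0$ for all $n\ge n_0$ and all $b\in(0,1]$.*

*Proof.* Take $L\ge5$, and let $F=S_0\cap I_0$. For $x\in I_{-1}\cup I_1$, run a set $Y^x$ backward from $(x,\Delta)$. When a site $z$ of $Y^x$ is updated from $y$, replace $z$ by $y$ if the ring is a copy, and add $y$ if it is a nucleation. Then $Y^x$ meets $F$ at time $0$ if and only if $x\in U^F_\Delta$.

Call $x$ *clean* if every dangerous ring that updates a site of $Y^x$ occurs at a sealed bond. If $x$ is clean and $Y^x$ meets $F$ at time $0$, then $x\in S_\Delta$. Indeed, membership in $S$ is passed forward along the corresponding lineage, and no ring can interrupt it.

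Consider the event that:

1. all the sets $Y^x$ stay in $[-8\ell,8\ell]$;
2. all of them meet $F$ at time $0$;
3. at least half of the sites in each of $I_{-1}$ and $I_1$ are clean.

On this event both blocks are occupied at time $\Delta$. Since $2/b+3\le\ell$, the event depends only on $F$ and the clocks in $[-9\ell,9\ell]\times[0,\Delta]$.

A walk with rates $1+b$ and $1$ has mean displacement $4\ell$ at time $\Delta$, and variance at most $12\ell/b$. So it deviates from its mean by $2\ell$ before time $\Delta$ with probability at most $3/L$. All the sets $Y^x$ lie between two such walks, run backward from $-\ell$ and $2\ell$. The first condition therefore fails with probability at most $6/L$.

For the second condition, the martingale gives

$$P(U^F_\Delta=\emptyset)\le(1+b)^{-\ell/2}\le2^{-L/2}.$$

If $U^F_\Delta\ne\emptyset$, then $U^z_\Delta$ is a nonempty interval for some $z\in F$. Its right end coincides with that of $U^{(-\infty,z]}_\Delta$, and so is at least that of $U^{(-\infty,0]}_\Delta$. Similarly, its left end is at most that of $U^{[\ell-1,\infty)}_\Delta$. These two comparison ends are walks of the kind just considered, and they enclose $[-\ell,2\ell)$ with probability at least $1-6/L$. The second condition therefore fails with probability at most $2^{-L/2}+6/L$.

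For the third condition, translation invariance and (6) show that the mean size of $Y^x$ after backward time $u$ is

$$\sum_zP(x\in U^z_u)=E|U^0_u|=1+2b\int_0^uQ\le C(1+b^2u).$$

The set $Y^x$ at time $s$ depends on rings after $s$. Sealing depends on rings before $s$, so the two are independent. Each site is updated by dangerous rings at rate $2\varepsilon b$. Counting those at unsealed bonds with (8), and using $b^2\Delta\le8L$, we obtain

$$P(x\text{ is not clean})\le C\varepsilon b\,(1+b^2\Delta)\int_0^\Delta\big(b+s^{-1/2}\big)\,ds\le C\varepsilon L^2,$$

where $C$ does not depend on $L$. By Markov's inequality, the third condition fails with probability at most $4C\varepsilon L^2$.

The total failure probability is at most $12/L+2^{-L/2}+4C\varepsilon L^2$. Choose first $L$ large, and then $n_0$ large. ∎

Fix this $L$, and let $n\ge n_0$. We first determine the order parameter. By the gambler's ruin formula, an inner interval reaches length $2\ell$ before vanishing with probability

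$$\frac{b}{(1+b)^{2\ell}-1}\ge cb.\tag{9}$$

It then contains an occupied block, so Lemma 2 and (P1) give $P(T_1=\infty)\ge cb$. For $t\le b^{-2}$, Eq. (7) applied to $J$ gives $P(T_1>t)\ge c(1+t)^{-1/2}$. For larger $t$ we have $(1+t)^{-1/2}\le b$. Finally, $P(T_1>t)\le Q(t)$. Together with (5) and (6), these bounds prove (1).

Next we determine the correlation length. A droplet of size $r$ contains at least $r/\ell-2$ occupied blocks, so (P1) gives $P(T_r<\infty)\le Ce^{-cbr}$. The droplet certainly dies if its outer interval does, and that has probability $(1+b)^{-r}$. This proves (2).

The relaxation time requires a restart argument. Start from any configuration with $S$ finite, and let $T$ be the extinction time of $S$. Let $D$ be the first time at which $S$ is empty or some block is occupied.

To bound $D$, follow an inner interval until its length is $0$ or $2\ell$. If it vanishes and $S$ is not empty, begin again from a site of $S$. Each attempt succeeds with the probability (9). Its mean duration is at most $1/(2b)$, because the length has drift $-2b$. Hence $ED\le Cb^{-2}$, uniformly in the initial configuration. The Markov property then gives $P(D>t)\le2e^{-cb^2t}$.

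If $S$ is not empty at time $D$, start the percolation from one occupied block. If this percolation dies out, repeat the whole procedure from that time. In each round the percolation, once started, survives with conditional probability at least some $c_1>0$.

Let $\Theta$ be the duration of a round. By (P2), the tail bound for $D$, and $\Delta\le Cb^{-2}$, there is an absolute $\delta>0$ such that, conditionally on the past,

$$E\big[e^{\delta b^2\Theta};\ \text{the percolation starts and dies}\big]\le1-\frac{c_1}{2},\qquad E\,e^{\delta b^2D}\le2.$$

On the event $T<\infty$ every percolation dies, and the last round finds $S$ empty. Summing over the number of rounds gives

$$E\big[e^{\delta b^2T};\,T<\infty\big]\le4/c_1.$$

Apply this bound to the configuration at time $b^{-2}$. For $t\ge b^{-2}$ it gives

$$P(t<T_1<\infty)\le Q(b^{-2})\,Ce^{-\delta(b^2t-1)}\le Cb\,e^{-\delta b^2t}.$$

By (5), this is the upper bound in (3).

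For the lower bound, start $J$ and $U$ at the site of a droplet of size one. If $J_t\ne\emptyset$ and $U$ eventually vanishes, then $t<T_1<\infty$. The outer interval vanishes with probability $1/(1+b)\ge1/2$.

Conditioning on this event transforms the Markov chain $(J,U)$ by the harmonic function $(1+b)^{-|U|}$. This multiplies each transition rate by $1$, $1+b$ or $1/(1+b)$. In the conditioned chain, $|J|$ therefore increases at rate at least $2/(1+b)$ and decreases at rate at most $2(1+b)^2$. It dominates the walk with these two rates, to which (7) applies. For $t\ge b^{-2}$ we get

$$P(t<T_1<\infty)\ge c\,t^{-1/2}e^{-Cb^2t}\ge c\,b\,e^{-(C+1)b^2t}.$$

This completes the proof of Theorem 2. ∎

Equations (1)–(3) show that $\rho(\infty)$, $1/\xi$ and $1/\tau$ lie between constant multiples of $b$, $b$ and $b^2$, respectively. The exponents are thus

$$\beta=1,\qquad\nu_\perp=1,\qquad\nu_\parallel=2,$$

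with no logarithmic corrections. The critical decay $\rho(t)\asymp t^{-1/2}$ agrees with $\beta/\nu_\parallel=1/2$. By (5), the survival probability of a single defect has the same exponents as the density.

In summary, a nearest-neighbor chain with finitely many equivalent absorbing states and no parity law has a continuous transition whose exponents are exactly determined and differ from those of DP. This answers the question of Kim and Park affirmatively. The critical point lies at the edge of the parameter range, and both its location and the exponents agree with the conjecture of Ref. [8] for the related generalized contact process. For the IMD model itself, we have established the reactive phase previously seen in simulations.

The constants $n_0$ and $p_0$ have not been evaluated. Our argument does not settle survival at small $b$ for $3\le n<n_0$, although Lemma 1, the upper bound in (1), and the lower bounds in (2) and (3) hold for every $n\ge3$. It also does not determine the critical point or the exponents of the IMD model.

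---

[1] R. M. Ziff, E. Gulari and Y. Barshad, Phys. Rev. Lett. **56**, 2553 (1986).

[2] H. K. Janssen, Z. Phys. B **42**, 151 (1981); P. Grassberger, Z. Phys. B **47**, 365 (1982).

[3] I. Jensen, J. Phys. A **32**, 5233 (1999).

[4] M. H. Kim and H. Park, arXiv:cond-mat/9312048. The quoted exponents are those of the December 1993 preprint.

[5] W. Hwang, S. Kwon, H. Park and H. Park, Phys. Rev. E **57**, 6438 (1998).

[6] S.-C. Park, arXiv:1406.7070 and arXiv:2002.03143. See also *High-precision simulations of the parity conserving directed percolation universality class in 1+1 dimensions*, arXiv:2512.02241.

[7] H. Hinrichsen, Phys. Rev. E **55**, 219 (1997).

[8] J. Hooyberghs, E. Carlon and C. Vanderzande, Phys. Rev. E **64**, 036124 (2001).

[9] J. L. Cardy and U. C. Täuber, J. Stat. Phys. **90**, 1 (1998).

[10] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).

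[11] Y. Mohylevskyy, C. M. Newman and K. Ravishankar, arXiv:1112.1893; C. M. Newman, K. Ravishankar and E. Schertzer, arXiv:1607.06058.

[12] R. Durrett and G. Swindle, Probab. Theory Relat. Fields **98**, 489 (1994); M. Bramson and C. Neuhauser, Ann. Appl. Probab. **7**, 565 (1997); J. E. Steif and A. Sudbury, Electron. Commun. Probab. **11**, 168 (2006).

[13] M. Bramson and R. Durrett, Probab. Theory Relat. Fields **80**, 293 (1988).

[14] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[15] R. Durrett, Ann. Probab. **12**, 999 (1984); T. M. Liggett, *Stochastic Interacting Systems* (Springer, 1999), Theorem B24. The restart technique is also standard in these works.

[16] D. Griffeath, *Additive and Cancellative Interacting Particle Systems* (Springer, 1979); A. Sturm and J. M. Swart, Ann. Appl. Probab. **18**, 59 (2008).

[17] T. Williams and R. Bjerknes, Nature **236**, 19 (1972).

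[18] R. Sun and J. M. Swart, Ann. Probab. **36**, 1153 (2008).
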